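\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Reflection theorems for pure spinors:\\ Ohno--Nakagawa identities for $5$-torsion and $7$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
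\maketitle

\begin{abstract}
The Ohno--Nakagawa theorem refines Scholz's reflection theorem for $3$-torsion to an exact identity between class numbers of binary cubic forms, valid for every nonzero discriminant. We prove a corresponding refinement of Leopoldt's reflection theorem for $5$-torsion and $7$-torsion. Binary cubic forms are replaced by the pure spinors of quadratic spaces of dimensions $10$ and $14$, acted on by $\Sp_4$ and $\Sp_6$. For $\ell=5,7$ we show that the two cones of pure spinors are naturally dual, in O'Dorney's sense, at every prime not dividing $\ell(\ell-1)$. This gives exact identities of class numbers over rings of $S$-integers, for every nonzero value of the invariant. The proof does not compute the local orbit counts. It shows that Poincar\'e duality and an upper bound force them to reflect.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

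Scholz \cite{Scholz} compared the $3$-ranks of the class groups of $\QQ(\sqrt D)$ and $\QQ(\sqrt{-3D})$. Leopoldt \cite{Leopoldt} extended the comparison to any prime $\ell$, pairing the eigenspaces of an $\ell$-class group that belong to Tate dual characters. Both theorems come from class field theory.

For $\ell=3$ much more is true. Ohno \cite{Ohno} conjectured, and Nakagawa \cite{Nakagawa} proved, an exact identity (``O-N'') between the class numbers of integral binary cubic forms of discriminant $D$ and of integer-matrix forms of discriminant $-27D$. It holds however many square factors $D$ has.

O'Dorney \cite{OD1,OD2} isolated what such an identity requires. One needs two \emph{composed varieties}, that is, homogeneous spaces with finite abelian stabilizers, and the stabilizers must be Tate dual. Counting integral orbits within rational orbits then gives functions on local Galois cohomology groups. If these functions are Fourier transforms of one another, the varieties are called \emph{naturally dual}, and Poisson summation yields a global identity. His examples have stabilizers $\ZZ/2$, $\ZZ/3$ and $(\ZZ/2)^2$. He also conjectured a family with stabilizers $(\ZZ/2)^{2r}$, and proved some cases in \cite{OD3}. For primes $\ell\ge5$, Cohen, Rubinstein-Salzedo and Thorne \cite{CRT} found identities between counts of fields. These do not involve nonmaximal orders, which are the source of the difficulty in O-N.

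In this paper we prove natural duality for composed varieties with stabilizers of orders $5$ and $7$.

\subsection{Methods}

The local theorems of \cite{OD1,OD3} are proved by enumerating orders or matching them with ideals. Our varieties have dimensions $10$ and $21$ and are not linear, and we do not attempt an enumeration. We work first over $\FF_q(t)$ and use induction on the valuation $b$ of the invariant. Poincar\'e duality relates the count for the invariant $t^b$ to the total count over all monic invariants of degree $b$. By induction, reflection can fail only at the invariants $(t-x)^b$. Comparing the two facts, we find that a failure would need local counts of size at least $q^{(b-1)/2}$. An estimate for spherical functions shows that they are smaller. A specialization argument then reaches all tame local fields.

This use of Poincar\'e duality is modeled on the uniqueness theorems for multiple Dirichlet series of Diaconu--Pa\c sol \cite{DP} and Sawin \cite{Sawin}. Chang \cite{Chang} has related Bhargava's spaces to the cohomology of Hurwitz spaces. The cell decomposition in Section \ref{sec:tame} follows an idea of Goresky, Kottwitz and MacPherson \cite{GKM}.

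The choice of $5$ and $7$ was suggested by Gra\~na's finite-dimensional Nichols algebras for the affine racks of these orders (see \cite{GHV}), read through the dictionary of Ellenberg, Tran and Westerland \cite{ETW}. Generic stabilizers for actions on orthogonal Grassmannians have been studied by Rizzoli \cite{Rizzoli}. We prove everything we need about our two actions.

\subsection{Results}

Let $\ell\in\{5,7\}$, and put
\[
 m=\ell-1=2n,\qquad N=m\ell,\qquad R=\ZZ[\zeta_m,1/N].
\]
Let $V$ be the standard symplectic module of rank $m$, let $G=\Sp(V)$, and let
\[
 W=\operatorname{Sym}^2V\quad(\ell=5),\qquad
 W=\ker(\textstyle\bigwedge^2V\to R)\quad(\ell=7).
\]
Then $W$ is a split quadratic space of rank $2\ell$. Its Lagrangians form two families $X^+$ and $X^-$. The cones $Y^\pm$ over them, in the half-spin representations, consist of the \emph{pure spinors}. (For $\ell=3$ and $W=\operatorname{Sym}^4V\oplus 1$, the same recipe gives binary cubic forms.)

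Each cone has a $G$-invariant $\Delta$ of degree $2m$. Over a field $K$, the orbits with $\Delta=k\ne0$ correspond canonically to the classes in $H^1(K,M_k^\pm)$, where
\begin{equation}\label{eq:modules}
 M_k^+=\FF_\ell(\chi_k),\qquad M_k^-=\mu_\ell(\chi_k^{-1})
\end{equation}
and $\chi_k$ is the Kummer character of $\sqrt[m]{k}$, with values in $\mu_m\cong\FF_\ell^\times$. This is Theorem \ref{thm:law}. The two modules are Tate dual.

Call a nonarchimedean local field $F$ \emph{tame} if its ring of integers $\OO$ is an $R$-algebra. If $y\in Y^\pm(F)$ has invariant $k$ and class $\alpha$, define the \emph{local orbit counter}
\[
 g_k^\pm(\alpha)=\#\{\gamma\in G(\OO)\backslash G(F):\gamma y\in Y^\pm(\OO)\}.
\]
For a function $f$ on $H^1(F,M_k^+)$, define its Fourier transform using the Tate pairing:
\[
 \hat f(\beta)=\frac1{|H^0(F,M_k^+)|}\sum_\alpha f(\alpha)\langle\alpha,\beta\rangle .
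\]

\begin{thm}[\textbf{``Local O-N for pure spinors''}]\label{thm:local}
For every tame local field $F$ and every $k\in F^\times$,
\[
 \hat g_k^+=g_k^-.
\]
\end{thm}

Now let $K$ be a global field containing $\zeta_m$, of characteristic prime to $N$. Let $S$ be a nonempty finite set of places containing the archimedean places and those dividing $N$. For $0\ne k\in\OO_S$ and a function $w$ on $\prod_{v\in S}H^1(K_v,M_k^\pm)$, put
\[
 h^\pm(k,w)=\sum_{\substack{y\in G(\OO_S)\backslash Y^\pm(\OO_S)\\ \Delta(y)=k}}
 \frac{w(y)}{|\operatorname{Stab}_{G(\OO_S)}y|}.
\]
Write $h^\pm(k)$ when $w=1$. Write $h_0^\pm(k)$ when $w=\one_{\{0\}}$, so that only spinors whose class is trivial at every place of $S$ are counted.

\begin{thm}[\textbf{``O-N for $5$-torsion and $7$-torsion''}]\label{thm:global}
For every nonzero $k\in\OO_S$ and every $w$,
\[
 h^+(k,w)=h^-(k,\hat w).
\]
In particular,
\[
 h^-(k)=\ell^{\,\#\{v\in S\,:\,k\in (K_v^\times)^m\}}\,h_0^+(k).
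\]
\end{thm}

\begin{examp}
Suppose that $k$ is a squarefree nonunit, and let $L=K(\sqrt[m]{k})$. By class field theory, $h_0^+(k)$ is the number of Galois-equivariant homomorphisms from the $S$-class group of $L$ to $M_k^+$. Likewise $h_0^-(k)$ counts those from the $S$-class group of $L(\mu_\ell)$ to $M_k^-$. The inequality $h_0^-(k)\le h^-(k)$ then becomes Leopoldt's inequality, in its form for $S$-class groups.

For general $k$ the counters are not indicator functions of subgroups. Indeed they are unbounded: if $y$ is divisible by a high power of a uniformizer, every $\gamma$ in a large ball is counted.
\end{examp}

We do not prove natural duality at the primes dividing $N$, which is why they are placed in $S$. In this respect Theorem \ref{thm:global} falls short of the original O-N. Over function fields no place is excluded.

\subsection{Outline of the paper}
Section \ref{sec:law} constructs the composed varieties. Section \ref{sec:global} derives Theorem \ref{thm:global} from Theorem \ref{thm:local}. Section \ref{sec:bound} bounds the orbit counters. Section \ref{sec:ff} proves Theorem \ref{thm:local} in large positive characteristic, and Section \ref{sec:tame} proves it in general.

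\section{Notation}

We omit the sign $\pm$ from statements that hold for both signs. Let $\tG=\mathrm{GSp}(V)$, with similitude character $\nu$. Let $H=\mathrm{Spin}(W)$, and let $\tH$ be the group generated by $H$ and the scalars in the half-spin representation. Put
\[
 Y'=Y\smallsetminus\{0\},\qquad Y^\circ=\{\Delta\ne0\},\qquad Y_k=\{\Delta=k\},
\]
and let $X^\circ\subset X$ be the image of $Y^\circ$.

A local field has uniformizer $\pi$, valuation $v$ and residue field $\FF_q$. The points of $Y'(\OO)$ are called \emph{primitive}. The norm $\|\gamma\|$ of a matrix is the largest absolute value of an entry. We fix an isomorphism $\overline\QQ_\ell\cong\CC$.

\section{Pure spinors as composed varieties}\label{sec:law}

The nonzero weights of $W$ have multiplicity one. On the zero weight space $W_0$, the quadratic form is proportional to $x^2+y^2$ or $x^2+xy+y^2$. Hence $W$ is split over $R$.

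The action of $G$ lifts to $H$. In both cases half the sum of the positive weights of $W$ is $2e_1+e_2$, so $-1\in G$ acts on spinors by $-1$. The action on $Y$ therefore extends to $\tG$, with scalars acting as scalars.

The tangent space to $X$ at a Lagrangian $L$ is $\bigwedge^2L^*$. The Picard group of a geometric fiber of $X$ is generated by $\OO(1)$, and $\det L=\OO(-2)$. Thus
\[
 d:=\dim X=\tbinom\ell2=\dim G,\qquad \omega_X^{-1}=\OO(2m).
\]
So $Y'$ carries an $H$-invariant volume form $\omega$, homogeneous of degree $2m$. Let $E$ be the Euler vector field, and let $\xi_1,\dots,\xi_d$ be a basis of $\mathfrak g=\operatorname{Lie}G$. Define
\begin{equation}\label{eq:Delta}
 \Delta=\omega(E,\xi_1,\dots,\xi_d).
\end{equation}
This is a form of degree $2m$ on the normal cone $Y$, and $\Delta(\gamma y)=\nu(\gamma)^m\Delta(y)$.

\begin{thm}[\textbf{the parametrization of orbits}]\label{thm:law}\
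\begin{enumerate}
\item[(a)] Over any algebraically closed field over $R$, the group $G$ acts transitively on $Y_k$ for $k\ne0$, with \'etale stabilizer of order $\ell$. The divisor $\Delta=0$ in $X$ is reduced and irreducible.
\item[(b)] One can scale the two forms $\Delta$ by units of $R$, and choose an isomorphism $\mu_m\cong\FF_\ell^\times$, so that the following holds. For every $R$-algebra $A$ and $k\in A^\times$, the groupoid $[Y_k^\pm/G](A)$ is canonically the groupoid of torsors under the module $M_k^\pm$ of \eqref{eq:modules}.
\end{enumerate}
\end{thm}

Since $H^1(K,G)$ is trivial for a field $K$, part (b) identifies $G(K)\backslash Y_k(K)$ with $H^1(K,M_k)$. The stabilizers are $H^0(K,M_k)$.

\begin{proof}
\emph{Step 1: a symmetric Lagrangian.}
Work over an algebraically closed field. Choose a basis $(v_j)_{j\in\FF_\ell^\times}$ of $V$ in which $v_j$ pairs only with $v_{-j}$. The diagonal torus $T$ has characters $e_j=-e_{-j}$. Embed $\mu_\ell$ in $T$ by letting $\zeta$ act on $v_j$ by $\zeta^j$. This gives $\FF_\ell$-gradings $W=\bigoplus W_j$ and $\mathfrak g=\bigoplus\mathfrak g_j$, whose degree zero parts are the zero weight spaces.

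Let $a=2$ if $\ell=5$, and $a=3$ if $\ell=7$. Let $c\in G$ be a monomial matrix inducing $j\mapsto aj$. Then $c^n$ exchanges the lines of $v_j$ and $v_{-j}$, so $c^m=-1$. On $W_0$ the element $c$ has eigenvalues $\epsilon^{\pm1}$, where $\epsilon$ has order $4$ if $\ell=5$ and order $3$ if $\ell=7$. Its eigenlines there are isotropic.

The space $W_1$ is the sum of two weight lines, with weights
\[
 e_2-e_1,\ -2e_2\quad(\ell=5),\qquad e_2-e_1,\ e_3-e_2\quad(\ell=7).
\]
The quadratic form $w\mapsto(w,c^nw)$ on $W_1$ is nondegenerate, and diagonal in a weight basis. Choose an isotropic line $L_1$ for it; this is not a weight line. Let $L_0$ be an eigenline of $c$ in $W_0$. Then
\[
 L=L_0\oplus L_1\oplus cL_1\oplus\dots\oplus c^{m-1}L_1
\]
is a Lagrangian stable under $\mu_\ell$ and $c$. The two choices of $L_0$ give one Lagrangian in each family, and
\begin{equation}\label{eq:det}
 \det(c|_L)=-\epsilon^{\pm1}.
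\end{equation}
This root of unity has order $m$. Hence $c$ multiplies a pure spinor $y_0$ of $L$ by a primitive $2m$-th root of unity. The group $\mu_\ell$ fixes $y_0$, since it consists of commutators in $\mu_\ell\langle c\rangle$.

\emph{Step 2: its orbit is open.}
Identify the character group of $T$ with $\ZZ[c]/(c^n+1)$ by $e_1\mapsto1$. The stabilizer of $L$ in $T$ is cut out by the ideal generated by the difference of the two weights of $W_1$. Up to sign, this difference is $3c-1$ or $1+c-2c^2$. The ideal has index $10$ or $14$ respectively. So the stabilizer of $L$ in $T$ is the \'etale group $\pm\mu_\ell$.

Let $\mathfrak s=\bigoplus\mathfrak s_j$ be the stabilizer of $L$ in $\mathfrak g$. We have just seen that $\mathfrak s_0=0$. The roots in $\mathfrak g_1$ are $e_2-e_1,\dots,e_n-e_{n-1},-2e_n$, and they form a base of the root system. If $\xi=\sum x_\alpha E_\alpha\in\mathfrak s_1$, then
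\[
 0=[\xi,c^n\xi]=\sum_\alpha b_\alpha x_\alpha^2\,\alpha^\vee,\qquad b_\alpha\ne0.
\]
The simple coroots are linearly independent, so $\xi=0$. As $c$ permutes the nonzero degrees transitively, $\mathfrak s=0$. That is, $\Delta(y_0)\ne0$.

By \eqref{eq:Delta}, every orbit in $X^\circ$ is open, so there is just one. Since the powers of $c$ multiply $y_0$ by all $2m$-th roots of unity, each $Y_k$ with $k\ne0$ is also one orbit.

An irreducible component of $\Delta=0$ is cut out by a $G$-invariant form that is nonzero at $y_0$. Applying $c$ shows that the degree of this form is divisible by $2m$. So the form is $\Delta$ itself, up to a scalar.

We also have
\begin{equation}\label{eq:dDelta}
 d\Delta=2m\,\omega(\,\cdot\,,\xi_1,\dots,\xi_d),
\end{equation}
since both sides agree on $E$ and the $\xi_i$, which form a frame on $Y^\circ$. So wherever $d\Delta\ne0$, the orbit maps of $G$ into the fibers of $\Delta$ are \'etale. Over this locus the stabilizer group scheme is \'etale and separated.

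\emph{Step 3: the stabilizer.}
First suppose the characteristic is zero. Let $D$ be the stabilizer of $y_0$ in $G$, a finite group. The normalizer of $\mu_\ell$ in $G$ is $T\langle c\rangle$. By Steps 1 and 2, it meets $D$ in $\mu_\ell$. Thus $\mu_\ell$ is a self-normalizing Sylow subgroup of $D$, and by Burnside's theorem it has a normal complement $D'$.

Suppose $D'\ne1$. Then $\mu_\ell$ normalizes a nontrivial Sylow subgroup of $D'$, and hence its center $Z\ne1$. Fewer than $\ell$ characters of $Z$ occur in $V$, so $\mu_\ell$ fixes each of them. It therefore centralizes $Z$, a contradiction. Hence $D=\mu_\ell$.

The fibers of a separated \'etale group scheme cannot grow under specialization. So the stabilizer is $\mu_\ell$ in every characteristic prime to $N$. This proves (a).

\emph{Step 4: descent.}
By (a), the map $\Delta:[Y^\circ/G]\to\Gm$ is a gerbe over $R$, banded by a finite \'etale group $M$ of order $\ell$. Geometrically, $M$ is trivialized by the cover $\lambda\mapsto\Delta(\lambda y_0)$. The deck transformation that multiplies $y_0$ as $c$ does acts on $M$ through conjugation by $c$, an automorphism of order $m$. So the geometric monodromy is given by an isomorphism $\mu_m\to\FF_\ell^\times$. By \eqref{eq:det}, the isomorphisms for the two families are reciprocal characters.

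Thus the fiber of $M^\pm$ at $k$ is its fiber at $1$ twisted by $\chi_k^{\pm1}$. Since $R$ is a principal ideal domain containing $\mu_m$, every $\FF_\ell^\times$-valued character of $\pi_1(\operatorname{Spec}R)$ is the Kummer character of a unit. Rescaling the forms $\Delta$ therefore gives \eqref{eq:modules}.

Finally, $M$ has rank one and nontrivial tame geometric monodromy. So its derived pushforward along $\Gm\to\operatorname{Spec}R$ vanishes, also after any base change. The gerbe consequently has a section, unique up to unique isomorphism. This proves (b).
\end{proof}

We record two consequences. First, $\tG$ preserves the canonical section, by uniqueness. So $y$ and $\gamma y$ have the same class under the Kummer isomorphism $M_k\cong M_{\nu(\gamma)^mk}$. These isomorphisms respect the pairing between $M^+$ and $M^-$.

Second, $[Y^\circ/\tG]=B\Gamma$ for a finite \'etale group $\Gamma$ of order $N$. The map $(\gamma,y)\mapsto(\gamma y,y)$ from $\tG\times Y^\circ$ to $Y^\circ\times Y^\circ$ is therefore finite. So there is a constant $C$ such that
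\begin{equation}\label{eq:integral}
 \text{the entries of }(\Delta(y)\Delta(\gamma y))^C\gamma^{\pm1}
 \text{ are integral over }R[Y\times Y].
\end{equation}
In particular, the orbit counters are finite.

\section{From local to global}\label{sec:global}

Let $p_k(\alpha)$ be defined like $g_k(\alpha)$, but counting only the $\gamma$ for which $\gamma y$ is primitive. Then
\begin{equation}\label{eq:prim}
 g_k=\sum_{j\ge0}p_{\pi^{-2mj}k}.
\end{equation}
Both counters vanish when $v(k)<0$, and both are unchanged when $k$ is multiplied by the $m$-th power of a unit. By \eqref{eq:prim}, reflection holds for $g$ in all valuations up to $b$ if and only if it does for $p$.

\begin{lem}\label{lem:small}
If $v(k)=0$, then $g_k$ is the indicator function of the unramified classes. If $F=\FF_q(\!(t)\!)$ and $v(k)=1$, then $H^0(F,M_k)=H^1(F,M_k)=0$ and $g_k=1$. Theorem \ref{thm:local} holds in both cases.
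\end{lem}

\begin{proof}
The first statement is Theorem \ref{thm:law}(b) for $A=\OO$, since $G$-torsors over $\OO$ are trivial. The unramified subgroups are orthogonal complements, and each has the same order as the corresponding $H^0$.

Let $v(k)=1$. Inertia acts nontrivially on $M_k^+$ and $M_k^-$, so their cohomology vanishes. An integral point with $\Delta=k$ reduces to a point of $Y'$ where $\Delta=0$ and $d\Delta\ne0$. By Theorem \ref{thm:law}(a) and \eqref{eq:dDelta}, such points exist and form one geometric orbit. Their stabilizers are trivial, because by \'etaleness a stabilizing element lifts to an inertia-invariant element of $M_k$. Lang's theorem and Hensel's lemma now show that $Y_k(\OO)$ is a single $G(\OO)$-orbit.
\end{proof}

We use Poisson summation in the form employed in \cite{OD1}. Let $M$ be a finite Galois module over a global field $K$, of order prime to the characteristic, with Tate dual $M'$. Let $f_v$ be functions on $H^1(K_v,M)$, almost all of them the indicator of the unramified classes. Then
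\begin{equation}\label{eq:Poisson}
 \frac1{|H^0(K,M)|}\sum_{\alpha\in H^1(K,M)}\prod_vf_v(\alpha)
 =\frac1{|H^0(K,M')|}\sum_{\beta\in H^1(K,M')}\prod_v\hat f_v(\beta).
\end{equation}
This is Poitou--Tate duality, with the constant given by the Greenberg--Wiles formula \cite[8.6.10 and 8.7.9]{NSW}.

\begin{proof}[Proof of Theorem \ref{thm:global}, assuming Theorem \ref{thm:local}]
Strong approximation identifies $G(\OO_S)\backslash G(K)$ with the restricted product of the $G(\OO_v)\backslash G(K_v)$ over $v\notin S$. Grouping integral orbits into rational orbits, we get
\[
 h^\pm(k,w)=\frac1{|H^0(K,M_k^\pm)|}\sum_{\alpha\in H^1(K,M_k^\pm)}
 w(\alpha)\prod_{v\notin S}g^\pm_{k,v}(\alpha).
\]
Now apply \eqref{eq:Poisson}. For the last assertion, the transform of $\one_{\{0\}}$ at $v$ is the constant $1/|H^0(K_v,M_k^+)|$. This is $1/\ell$ if $k\in(K_v^\times)^m$, and $1$ otherwise.
\end{proof}

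\section{A bound for the orbit counter}\label{sec:bound}

\begin{prop}\label{prop:bound}
There is a multiple $N_0$ of $N$ with the following property. If $F=\FF_q(\!(t)\!)$ is tame, of characteristic prime to $N_0$, and $v(k)=b$, then
\[
 p_k(\alpha)\le1+O_b\bigl(q^{\frac{b-1}2-\frac b{2m}}\bigr).
\]
\end{prop}

Fix $x_0\in X^\circ(\QQ(\zeta_m))$. Its stabilizer in $G$ is finite. So we can choose forms $f_1,\dots,f_r$ on $m\times m$ matrices, of a common degree $e$, that are invariant under right multiplication by this stabilizer and have no common zero except $0$. They are functions on $X^\circ$, and we put
\[
 \tau(\gamma x_0)=\max_j|f_j(\gamma)|^{1/e}.
\]
Over $\CC$ we have $\tau(\gamma x_0)\asymp\|\gamma\|$. Outside finitely many residue characteristics, the Nullstellensatz gives $\tau(\gamma x_0)=\|\gamma\|$ for all $\gamma\in G(\overline F)$.

Choose compatible maximal compact subgroups of $G(\CC)$ and $H(\CC)$, and an invariant Hermitian norm on spinors. For $x=[y]\in X(\CC)$, put $\delta(x)=|\Delta(y)|/\|y\|^{2m}$. Let $\kappa=\frac12+\frac1{2m}$.

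\begin{lem}\label{lem:integral}
For $s<1$, the integral $\int_{X(\CC)}\delta^{-2\kappa}\tau^{2s}\,dx$ converges.
\end{lem}

\begin{proof}
Write $x_0=[y_0]$. By \eqref{eq:Delta}, the orbit map has real Jacobian comparable to $\delta^2$. So the integral is comparable to
\[
 \int_{G(\CC)}\|\gamma y_0\|^{-(2m-2)}\|\gamma\|^{2s}\,d\gamma .
\]
By right invariance of $d\gamma$, this changes by a bounded factor when $y_0$ is moved by an element of a compact neighborhood of $1\in G(\CC)$. The orbit of $x_0$ is open. So we may average, and replace the first factor of the integrand by
\[
 \varphi(\gamma)=\int_U\|\gamma uy_0\|^{-(2m-2)}\,du,
\]
where $U$ is the maximal compact subgroup of $H(\CC)$.

The function $\varphi$ is a spherical function on $H(\CC)$. The half-sum of the positive roots of $H$ is $\rho=(m,m-1,\dots,0)$, and the half-spin weight is $(\frac12,\dots,\frac12)$. Real root multiplicities are $2$, so the parameter of $\varphi$ is $2\eta$, where
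\[
 \eta=\rho-(m-1)(\tfrac12,\dots,\tfrac12)
 =(\tfrac{m+1}2,\tfrac{m-1}2,\dots,-\tfrac{m-1}2).
\]
Let $\eta^+$ be its dominant Weyl conjugate. For dominant $\mu$, Harish-Chandra's estimate \cite[Proposition 7.15]{Knapp} bounds $\varphi(\exp\mu)$ by a polynomial in $\mu$ times $e^{-2\langle\rho-\eta^+,\mu\rangle}$. Here
\[
 \rho-\eta^+=(\tfrac{m-1}2,\tfrac{m-1}2,\tfrac{m-3}2,\tfrac{m-3}2,\dots,\tfrac12,\tfrac12,*).
\]

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be dominant for $G$. Its dominant conjugate $\mu$ in $H$ lists the values on $\lambda$ of the positive weights of $W$, in decreasing order, followed by $0$. Any other ordering of these values gives a lower bound for $\langle\rho-\eta^+,\mu\rangle$. For $\ell=5$ we get the lower bound
\[
 \tfrac32\bigl(2\lambda_1+(\lambda_1+\lambda_2)\bigr)
 +\tfrac12\bigl(2\lambda_2+(\lambda_1-\lambda_2)\bigr)=5\lambda_1+2\lambda_2.
\]
For $\ell=7$ we get
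\begin{multline*}
 \tfrac52\bigl((\lambda_1+\lambda_2)+(\lambda_1+\lambda_3)\bigr)
 +\tfrac32\bigl((\lambda_2+\lambda_3)+(\lambda_1-\lambda_3)\bigr)\\
 +\tfrac12\bigl((\lambda_1-\lambda_2)+(\lambda_2-\lambda_3)\bigr)
 =7\lambda_1+4\lambda_2+2\lambda_3.
\end{multline*}
In both cases the bound is $\langle2\rho_G,\lambda\rangle+\lambda_1$.

In Cartan coordinates, Haar measure on $G(\CC)$ has density $O(e^{2\langle2\rho_G,\lambda\rangle})$, and $\|\gamma\|\asymp e^{\lambda_1}$. The integrand is thus at most a polynomial times $e^{-2(1-s)\lambda_1}$, which is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Take a log resolution $\widetilde X\to X$ of $\Delta$ and of the fractional ideal $(f_1,\dots,f_r)$ that is an isomorphism over $X^\circ$. Along a boundary component $E_i$, let $\Delta$ vanish to order $b_i>0$, let the Jacobian vanish to order $A_i-1$, and let the fractional ideal have order $-e\tau_i$. Lemma \ref{lem:integral} gives $A_i>\kappa b_i+s\tau_i$ for all $s<1$. Hence
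\begin{equation}\label{eq:discrepancy}
 A_i\ge\kappa b_i+\tau_i.
\end{equation}
Choose $N_0$ so that the resolution and the preceding data have good reduction away from $N_0$.

Suppose an arc in $\widetilde X(\OO)$ meets $E_i$ to order $n_i$. Then $v(\Delta)=\sum n_ib_i$ and $\log_q\tau=\sum n_i\tau_i$. The arcs with given $(n_i)$ have image of volume $O(q^{-\sum n_iA_i})$ in $X(\OO)$. By \eqref{eq:discrepancy},
\begin{equation}\label{eq:volume}
 \operatorname{vol}\{x\in X(\OO):v(\Delta(x))=b,\ \tau(x)\ge q^{1/2}\}
 \ll_b q^{-\kappa b-1/2}.
\end{equation}

Now let $y$ have invariant $k$ and class $\alpha$. The map $\gamma\mapsto[\gamma y]$ has fibers of size at most $2N$. Its Jacobian has absolute value $q^{-b}$ wherever $\gamma y$ is primitive. By \eqref{eq:volume}, the cosets counted by $p_k(\alpha)$ with $\tau([\gamma y])\ge q^{1/2}$ number $O_b(q^{b-\kappa b-1/2})$. This is the stated error term.

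There is at most one other coset. To see this, write $[y]=\gamma_0x_0$ with $\gamma_0\in G(\overline F)$, and suppose that $\|\gamma_i\gamma_0\|<q^{1/2}$ for $i=1,2$. A symplectic matrix has the same norm as its inverse, so $\|\gamma_1\gamma_2^{-1}\|<q$. Hence $\gamma_1\gamma_2^{-1}\in G(\OO)$.
\end{proof}

\section{The local theorem in large characteristic}\label{sec:ff}

In this section $\FF_q$ is an $R$-algebra of characteristic prime to $N_0$, and $K=\FF_q(t)$. Fix $b\ge2$ and $u\in\FF_q^\times$. It suffices to treat the invariants $k=ut^b$ over $K_0=\FF_q(\!(t)\!)$.

\subsection{A space of spinors with monic invariant}

Restriction identifies $H^i(\Gm,M_{ut^b})$ with both $H^i(K_0,M_{ut^b})$ and $H^i(K_\infty,M_{ut^b})$. By reciprocity, the Tate pairings at $0$ and $\infty$ are inverse to each other. If $f$ is monic of degree $b$, the $m$-th root of $f/t^b$ that equals $1$ at $\infty$ identifies $M_{uf}$ with $M_{ut^b}$ over $K_\infty$.

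Let $\C$ be the $N$-th root stack of $\mathbb P^1$ at $\infty$, and write $\infty$ also for its residual gerbe. A class $\alpha_0\in H^1(\Gm,M_{ut^b})$ gives a map $\Gm\to[Y^\circ/\tG]=B\Gamma$. It extends to a map $\phi_0$ on $\C\smallsetminus\{0\}$.

Let $\M=\M(\alpha_0)$ classify maps
\[
 \phi:\C\to[Y/\tG]\quad\text{together with an isomorphism }\phi|_\infty\cong\phi_0|_\infty,
\]
such that the divisor of $\Delta(\phi)$ has degree $b$. This divisor is cut out by a monic polynomial $f$. We obtain a morphism $\M\to\Aff^b$.

\begin{lem}\label{lem:proper}
$\M$ is an algebraic space, proper over $\Aff^b$.
\end{lem}

\begin{proof}
A map $\phi$ is a $\tG$-bundle with a section of the associated $Y$-bundle, so $\M$ is an algebraic stack locally of finite type. Away from $f=0$, an automorphism of $\phi$ is a section of a finite \'etale group. If it is trivial at $\infty$, it is therefore trivial. So $\M$ is an algebraic space.

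Let $\mathcal V$ be the vector bundle of a geometric point. Pull it back to the cover of $\C$ that trivializes the $\Gamma$-torsor. By \eqref{eq:integral}, it lies there between $\OO(-CZ)^m$ and $\OO(CZ)^m$, where $Z$ is the pullback of the divisor $f=0$. The line subbundles of $\mathcal V$ and its dual thus have degree bounded above. So these bundles form a bounded family, and $\M$ is of finite type.

For the valuative criterion, let $A$ be a discrete valuation ring, let $f\in A[t]$ be monic, and let $\phi$ be given on the generic fiber. After extending $A$, Abhyankar's lemma and purity extend the $\Gamma$-torsor uniquely to $\C_A\smallsetminus\{f=0\}$. The isomorphism at $\infty$ extends uniquely too. Now $\phi$ is defined except at finitely many closed points of the regular surface $\Aff^1_A$. Vector bundles, perfect pairings and sections of affine schemes all extend uniquely across such points.
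\end{proof}

Let $\IC$ be the intersection complex of $\M$, normalized to be $\overline\QQ_\ell$ in degree $0$ on the smooth locus.

\begin{lem}\label{lem:IC}
$\M$ has pure dimension $b$. There are numbers $\iota_j(q)$, the same for both signs, with the following properties.
\begin{enumerate}
\item[(a)] At $\phi\in\M(\FF_q)$, the trace of Frobenius on $\IC$ is $\prod_v\iota_{j_v}(q_v)$. Here $j_v$ is the order to which the spinor vanishes at $v$, and $q_v$ is the size of the residue field.
\item[(b)] $\iota_0=1$. For $j\ge1$, we have $\iota_j(q^r)=O(q^{r(mj-1)})$ as $r\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Trivialize the bundle of $\phi$ on the formal discs at the zeros of $f$, obtaining arcs $y_v\in Y(\OO_v)$. On the complement of these zeros, and on the punctured discs, $\phi$ is a map to $B\Gamma$ and so deforms uniquely. By formal gluing, deforming $\phi$ together with the trivializations is the same as deforming the arcs. The trivializations contribute a formal disc of countable dimension. So the completion of $\M$ at $\phi$ is a finite-dimensional formal model of the product of the arc spaces at $(y_v)$.

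Bouthier, Ng\^o and Sakellaridis \cite[\S1]{BNS} prove that, for an arc generically in the smooth locus, the trace of Frobenius on the normalized intersection complex of a formal model does not depend on the model. The trace at $\phi$ is therefore a product of local factors, each depending only on $y_v$. The group $H(\OO_v)$ is transitive on primitive spinors, and $Y^+\cong Y^-$ as cones. So the factor depends only on $j_v$ and $q_v$. This gives (a), with $\iota_0=1$.

If $\phi$ is primitive everywhere, its deformations are governed by the complex $\operatorname{Lie}\tG\to TY'$ pulled back to $\C$. By \eqref{eq:Delta}, this is quasi-isomorphic to a torsion sheaf of length $b$. So $\M$ is smooth of dimension $b$ at $\phi$.

Such points are dense. Indeed, given an arc $t^jy'$ with $y'$ primitive, choose $y''$ so that $y'$ and $y''$ span a line in $X$ over the formal disc. Then $t^jy'+\varepsilon y''$ is a deformation of the arc that vanishes nowhere for $\varepsilon\ne0$. Thus $\M$ has pure dimension $b$.

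For (b), take $b=2mj$, $u=1$, $\alpha_0=0$, and a spinor $y_1\in Y_1(\FF_q)$ of trivial class. The points $(t-x)^jy_1$ form a curve in $\M$ along which the stalks of $\IC$ are isomorphic. By the support condition, these stalks lie in degrees at most $b-2$. By the purity of $\IC$, they have weights at most $b-2=2(mj-1)$.
\end{proof}

Define the weighted counter
\[
 a_k=\sum_{j\ge0}\iota_j(q)\,p_{t^{-2mj}k}.
\]
As with \eqref{eq:prim}, reflection for $a$ in valuations up to $b$ is equivalent to reflection for $p$. Proposition \ref{prop:bound} and Lemma \ref{lem:IC}(b) show that, over $\FF_{q^r}(\!(t)\!)$ and for $b\ge2$,
\begin{equation}\label{eq:small}
 a_{ut^b}(\alpha_0)=o\bigl(q^{r(b-1)/2}\bigr)\qquad(r\to\infty).
\end{equation}

Let $\N_f(\alpha_0)$ be the sum of the traces on $\IC$ over the points of $\M(\FF_q)$ above $f$. For such a point, consider the trivializations of the similitude line bundle over $\Aff^1$ in which $\Delta=uf$. They form a $\mu_m$-torsor on $\Aff^1$, which is necessarily constant. The isomorphism at $\infty$ extends to the formal neighborhood and singles out one of them.

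A point above $f$ is thus an $M_{uf}$-torsor over $K$, together with integral structures at the finite places and an isomorphism with $\alpha_0$ over $K_\infty$. Consequently
\begin{equation}\label{eq:Nf}
 \N_f(\alpha_0)=\frac{|H^0(K_\infty,M_{uf})|}{|H^0(K,M_{uf})|}
 \sum_{\substack{\alpha\in H^1(K,M_{uf})\\ \alpha_\infty=\alpha_0}}\ \prod_{v\ne\infty}a_{uf,v}(\alpha).
\end{equation}
When $f=t^b$, only classes unramified on $\Gm$ contribute. By translation, it follows that
\begin{equation}\label{eq:diagonal}
 \N_{(t-x)^b}(\alpha_0)=a_{ut^b}(\alpha_0)\qquad(x\in\FF_q).
\end{equation}

\subsection{Duality}

\begin{lem}\label{lem:duality}
There are integers $c_i$ and nonzero complex numbers $\lambda_i$ with $|\lambda_i|<q^{(b-1)/2}$ such that, over every extension $\FF_{q^r}$,
\[
 a_{ut^b}(\alpha_0)=\sum_ic_i\lambda_i^r
 \qquad\text{and}\qquad
 \sum_f\N_f(\alpha_0)=\sum_ic_i(q^b/\lambda_i)^r.
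\]
\end{lem}

\begin{proof}
Let $\Gm$ act on $\C$ by scaling $t^{1/N}$. It acts trivially on the residual gerbe at $\infty$, so it acts on $\M$. The induced action contracts $\Aff^b$ to the point $t^b$.

For an equivariant complex on a contracted affine space, the global cohomology equals the stalk at the fixed point \cite{Springer}. Apply this to the pushforward of $\IC$. By Lemma \ref{lem:proper} and proper base change,
\[
 H^*(\M,\IC)=H^*(\M_{t^b},\IC),
\]
where cohomology is taken over $\overline\FF_q$.

Let $\lambda_i$ be the Frobenius eigenvalues on this space whose alternating multiplicity $c_i$ is nonzero. The trace formula and \eqref{eq:diagonal} give the first identity, and \eqref{eq:small} gives the bound on $\lambda_i$. Poincar\'e duality pairs $H^i_c(\M,\IC)$ with $H^{2b-i}(\M,\IC)(b)$. The trace formula for $\M$ now gives the second identity.
\end{proof}

\begin{prop}\label{prop:ff}
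Theorem \ref{thm:local} holds for $\FF_q(\!(t)\!)$ when $q$ is prime to $N_0$.
\end{prop}

\begin{proof}
We induct on $b=v(k)$, treating all such $q$ at once. Lemma \ref{lem:small} covers $b\le1$. Let $b\ge2$ and $\beta_0\in H^1(\Gm,M^-_{ut^b})$. We form Fourier transforms on $H^1(\Gm,M^+_{ut^b})$ using the pairing at $0$.

Suppose that $f$ is monic of degree $b$ and is not of the form $(t-x)^b$. Then $uf$ has valuation less than $b$ at every finite place. So reflection holds at all of them, by induction. Apply \eqref{eq:Poisson}, using $a^+_{uf,v}$ at the finite places and $\langle\,\cdot\,,\beta_0\rangle_\infty^{-1}$ at $\infty$. The transform of the latter function is $|H^0(K_\infty,M^-)|\,\one_{\{\beta_0\}}$. In view of \eqref{eq:Nf}, the result is
\[
 \widehat{\N}^{\,+}_f(\beta_0)=\N_f^-(\beta_0).
\]

Now let $r\equiv1\pmod N$. Extending constants to $\FF_{q^r}$ changes neither the groups $H^0$ and $H^1$ on $\Gm$ nor the pairing. Sum over all monic $f\in\FF_{q^r}[t]$ of degree $b$. By \eqref{eq:diagonal},
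\[
 \sum_f\bigl(\widehat{\N}^{\,+}_f-\N_f^-\bigr)(\beta_0)
 =q^r\bigl(\hat a^+_{ut^b}-a^-_{ut^b}\bigr)(\beta_0).
\]
By Lemma \ref{lem:duality}, the left side is a linear combination of functions $r\mapsto\mu^r$ with $|\mu|>q^{(b+1)/2}$. The right side is a linear combination of such functions with $|\mu|<q^{(b+1)/2}$. The two sides agree on an arithmetic progression, so both vanish on it. Taking $r=1$ completes the induction.
\end{proof}

\section{The local theorem at all tame primes}\label{sec:tame}

We now show that the counters depend only on the residue field, and that they vary continuously with Frobenius.

For a cocharacter $z$ of the diagonal torus of $\tG$, let $Y^z$ be the fixed scheme of $z(\mu_N)$ in $Y^\circ$. It is smooth over $R$. By homogeneity, $\Delta:Y^z\to\Gm$ is smooth. Given a tame local field $F$, let $\varpi^N=\pi$. If $y_1\in Y^z(\OO)$, then $z(\varpi)y_1$ is defined over $F$.

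\begin{lem}\label{lem:normal}
Every $G(F)$-orbit in $Y^\circ(F)$ contains a point $z(\varpi)y_1$ with $y_1\in Y^z(\OO)$.
\end{lem}

\begin{proof}
By Abhyankar's lemma, the associated map $\operatorname{Spec}F\to B\Gamma$ extends to $[\operatorname{Spec}\OO[\varpi]/\mu_N]$. A $\tG$-bundle on this stack is a $\ZZ/N$-graded symplectic module, with form valued in a graded line. It has a homogeneous symplectic basis. So the given point is $\tG(F)$-equivalent to $z(\varpi)y'$, for some $z$ and some equivariant $y'\in Y^\circ(\OO[\varpi])$.

Lift the reduction of $y'$ to $y_1\in Y^z(\OO)$. The orbit map of $\tG$ is \'etale, so $y'=\gamma y_1$ for a unique $\gamma\equiv1\pmod\varpi$. By uniqueness $\gamma$ is equivariant, which means that $z(\varpi)\gamma z(\varpi)^{-1}\in\tG(F)$.

Finally, we may add $N$ times a cocharacter to $z$, and move $y_1$ by an integral diagonal matrix. This lets us make the similitude of the equivalence equal to $1$.
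\end{proof}

\begin{lem}\label{lem:lisse}
For each $z$, there are finitely many lisse $\ell$-adic sheaves $\mathcal F_i$ on $Y^z$, and rational functions $r_i$ over $\QQ$ without poles at prime powers, with the following property. For every tame $F$ and every $y_1\in Y^z(\OO)$ with reduction $\bar y_1$, the primitive counter at $z(\varpi)y_1$ equals
\[
 \sum_i r_i(q)\operatorname{tr}(\mathrm{Frob}_{\bar y_1}\mid\mathcal F_i).
\]
\end{lem}

\begin{proof}
Let $y=z(\varpi)y_1$, and put
\[
 J=\tG(F)\cap z(\varpi)\tG(\OO[\varpi])z(\varpi)^{-1}.
\]
This is a parahoric subgroup, whose reductive quotient is the centralizer $\tG_z$ of $z(\mu_N)$. Define $J_H$ and $\tH_z$ in the same way for $\tH$.

Let $\mathcal U=Y(F)\cap z(\varpi)Y'(\OO[\varpi])$. Reduction maps $\mathcal U$ to $X_z(\FF_q)$, where $X_z$ is a union of components of the fixed scheme of $z(\mu_N)$ in $X$. These components are flag varieties of $\tH_z$. As in Lemma \ref{lem:normal}, the orbit $Jy$ is the full preimage of $\tG_z(\FF_q)[\bar y_1]$. Haar measure on $J$ pushes forward to a multiple of $|\omega|$ on this orbit.

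Decompose $G(\OO)\backslash G(F)\subset\tG(\OO)\backslash\tG(F)$ into $J$-orbits. These are represented by elements $\lambda(\pi)$, with $\lambda$ a cocharacter of $T$. The representatives do not depend on $F$, and the orbit sizes $n_\lambda(q)$ are polynomials. The counter equals
\begin{equation}\label{eq:cells}
 \sum_\lambda\frac{n_\lambda(q)}{|\tG_z(\FF_q)|}
 \sum_{\gamma\in\tG_z(\FF_q)}P_\lambda(\gamma[\bar y_1]).
\end{equation}
Here $P_\lambda(x)$ is the proportion of the fiber of $\mathcal U$ over $x$ that $\lambda(\pi)$ carries into $Y'(\OO)$. By \eqref{eq:integral}, only a finite set of $\lambda$, independent of $F$ and $y_1$, can contribute.

Fix $\lambda$. Choose a Borel subgroup $B\subset\tH_z$, containing the diagonal torus, whose roots are nonnegative on $z+N\lambda$ and which meets $\tG_z$ in a Borel subgroup $B'$. Then $P_\lambda$ is $B(\FF_q)$-invariant, so it is constant on each Schubert cell $\Omega$ of $X_z$.

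The preimage of $\Omega(\FF_q)$ in $\mathcal U$ is an orbit of an Iwahori subgroup of $J_H$. The value of $P_\lambda$ on it is obtained by averaging the indicator function of $\lambda(\pi)^{-1}Y'(\OO)$ over that subgroup. This average is computed by the action of the Iwahori--Hecke algebra on functions on $Y'(F)$. Since $Y'$ is a quotient of $\tH$ by a group containing a maximal unipotent subgroup, that action is given by formulas involving only $q$ and the root datum \cite[\S1]{HKP}. So $P_\lambda|_\Omega$ is a rational function of $q$ that does not depend on $F$.

It remains to count the points of $B'\backslash\{\gamma\in\tG_z:\gamma[\bar y_1]\in\Omega\}$. Let $\widetilde\Omega\to X_z$ be a Bott--Samelson compactification of $\Omega$. It is $B$-equivariant, smooth and projective over $R$, with relative normal crossings boundary. For every point of $Y^z$, the orbit map $\tG_z\to X_z$ is smooth. Pulling back $\widetilde\Omega$ and dividing by $B'$ therefore gives a smooth proper family over $Y^z$, again with relative normal crossings boundary. Its interior is the family we wish to count. The compactly supported cohomology of that interior is thus lisse on $Y^z$, and the lemma follows from \eqref{eq:cells}.
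\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $F$ be tame, and write $k=u\pi^b$ with $u$ a unit. By Lemma \ref{lem:normal}, represent each class $\alpha$ in $H^1(F,M_k^+)$ or $H^1(F,M_k^-)$ by a point $z_\alpha(\varpi)y_\alpha$. Then $\Delta(y_\alpha)=u$. So the tuple $(y_\alpha)$ is an $\OO$-point of the fiber product of the $Y^{z_\alpha}$ over $\Gm$. Let $\mathcal S$ be the connected component containing it, a smooth $R$-scheme. Let $s\in\mathcal S(\FF_q)$ be its reduction.

On $\mathcal S\times\Gm$, with coordinate $t$ on the second factor, the spinors $z_\alpha(t^{1/N})y_\alpha$ define torsors under $M^\pm_{ut^b}$. After adjoining $t^{1/N}$, these modules and torsors are pulled back from $\mathcal S$. They are therefore all controlled by one finite quotient of $\mu_N\rtimes\pi_1(\mathcal S)$.

By the Chebotarev theorem for schemes \cite[Chapter 9]{Serre}, there are closed points $s'\in\mathcal S$, of residue characteristic prime to $N_0$, whose Frobenius classes converge to that of $s$. Let $\FF_{q'}$ be the residue field of $s'$, and put $F'=\FF_{q'}(\!(t)\!)$. Eventually $q'\equiv q$ modulo any given power of $N$. Moreover, suitable generators $\sigma,\theta$ of the tame Galois groups of $F$ and $F'$ eventually have the same images in our finite quotient.

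Cohomology and the Tate pairing are computed from these images and the relation $\sigma\theta\sigma^{-1}=\theta^q$. So our torsors also represent every class over $F'$ exactly once, with the same pairings and the same groups $H^0$ as over $F$.

Proposition \ref{prop:ff} gives $\hat p^+=p^-$ over $F'$. By Lemma \ref{lem:lisse}, the values of the counters over $F'$ converge $\ell$-adically to their values over $F$. Hence $\hat p_k^+=p_k^-$ over $F$, and \eqref{eq:prim} finishes the proof.
\end{proof}

\section{Unanswered questions}

\begin{prob}
Find naturally dual integral models at the primes dividing $\ell(\ell-1)$. This would give identities over $\ZZ[i]$ and $\ZZ[\zeta_3]$ themselves, with explicit congruence conditions in place of the integer-matrix condition on binary cubics.
\end{prob}

\begin{prob}
Compute the counters $g_k^\pm$. By analogy with \cite{Chang}, we expect their generating functions to encode the cohomology of Gra\~na's Nichols algebras.
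\end{prob}

\end{document}
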